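\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[sc]{mathpazo}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sech}{sech}

\title{A short proof that Ising models can be learned from one sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dagan, Daskalakis, Dikkala and Kandiros showed that the interaction matrix of
an Ising model of bounded width can be estimated from one sample, with an error
governed by the metric entropy of the family of candidates. Their proof reduces
to Dobrushin's regime, where it applies a logarithmic Sobolev inequality,
second-order concentration bounds and a Wasserstein estimate. We give a short,
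self-contained proof that uses none of these tools. It works directly at every
temperature, by decoupling and exponential tilting, and needs nothing deeper
than the inequalities of Jensen and Cauchy--Schwarz. We recover the full
theorem for the same estimator, with explicit constants and without the
$\log\log n$ term of the original bound.
\end{abstract}

\section{Introduction}

The \emph{Ising model} is the basic model of binary variables that interact in
pairs. It is specified by an \emph{interaction matrix}, meaning a symmetric
matrix $J\in\R^{n\times n}$ with zero diagonal, and it gives
$x\in\{\pm1\}^n$ the probability
\[
\Pr\nolimits_J[x]\;\propto\;\exp\bigl(x^\top Jx/2\bigr).
\]
The quantity $\|J\|_\infty=\max_i\sum_j|J_{ij}|$ is called the \emph{width} of
the model. Spatial and network data often consist of a single configuration,
which leads to the following problem.

\medskip\noindent\framebox{\begin{minipage}{0.97\textwidth}
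\textbf{Estimation from one sample.} A family $\J$ of interaction matrices of
width at most $M$ is known. We observe one draw $x\sim\Pr_{J^*}$, for an unknown
$J^*\in\J$, and must approximate $J^*$ in Frobenius norm.
\end{minipage}}\medskip

Dagan, Daskalakis, Dikkala and Kandiros~\cite{DDDK} solved this problem for
arbitrary $\J$ and $M$. The difficulty is that for $M>1$ the model may be at low
temperature, where even linear functions of $x$ need not concentrate. They
overcome it by constructing $O(\log n)$ sets of spins, each of which is at high
temperature once the other spins are fixed, and then applying the concentration
theory of high-temperature models to each set.

We show that no reduction to high temperature is needed. The \emph{residuals}
$x_i-\E[x_i\mid x_{-i}]$ are sub-Gaussian at every temperature, for an
elementary reason, and the whole theorem can be derived from this one fact.
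Table~\ref{tab} lists what replaces each ingredient of the original argument.
The complete proof occupies Sections~\ref{sec:notation} and~\ref{sec:proof};
the standard running-time analysis is in Appendix~\ref{sec:alg}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{0.22\textwidth}|p{0.40\textwidth}|p{0.28\textwidth}|}
\hline
\textbf{Step} & \textbf{Proof in \cite{DDDK}} & \textbf{Proof here}\\
\hline
Low temperature & Cover by conditionally Dobrushin sets & No separate step\\
\hline
First derivative & Log-Sobolev inequality, Gaussian chaos, bounds on discrete
Hessians & A tilt and decoupling (Lemmas~\ref{lem:residual}
and~\ref{lem:score})\\
\hline
Variance of $a^\top x$ & Further conditioning, Wasserstein bound &
Cauchy--Schwarz (Lemma~\ref{lem:variance})\\
\hline
Lower tail of $\|Ax\|_2^2$ & Concentration of quadratic forms under Dobrushin's
condition & A tilt (Lemma~\ref{lem:curvature})\\
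\hline
\end{tabular}
\caption{The probabilistic ingredients of the two proofs.}\label{tab}
\end{table}

\section{Our Results}

\subsection{The upper bound}

The error is measured by covering numbers in the spectral norm $\|\cdot\|_2$.

\begin{definition}
For $\epsilon>0$, let $N(\J,\epsilon)$ be the least size of a set
$\mathcal N\subseteq\J$ such that every $J\in\J$ satisfies
$\|J-J'\|_2\le\epsilon$ for some $J'\in\mathcal N$.
\end{definition}

The estimator is Besag's maximum pseudo-likelihood estimator
(MPLE)~\cite{Besag}. Writing $J_i$ for the $i$th row of $J$, it minimizes over
$\J$ the function
\begin{equation}\label{eq:phi}
\varphi(J)=-\sum_{i=1}^n\log\Pr\nolimits_J[x_i\mid x_{-i}]
=\sum_{i=1}^n\Bigl(\log\bigl(2\cosh(J_ix)\bigr)-x_i\,J_ix\Bigr).
\end{equation}
The last expression is a convex function on all of $\R^{n\times n}$.

\begin{theorem}\label{thm:main}
Let $M>0$, let $\J$ be a family of $n\times n$ interaction matrices of width at
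most $M$, and let $x\sim\Pr_{J^*}$ with $J^*\in\J$. For every $\delta\in(0,1)$,
with probability at least $1-\delta$, every $\hat J\in\J$ with
$\varphi(\hat J)\le\inf_\J\varphi+1$ satisfies
\[
\|\hat J-J^*\|_F\le C(M)\sqrt{\log N(\J,1/n)+\log(2/\delta)},
\qquad C(M)=O\bigl((1+M)^{3/2}e^{6M}\bigr).
\]
If $\J$ is closed and convex, such a $\hat J$ can be found with
$\lceil16M^2n^3\rceil$ Euclidean projections onto $\J$ and $O(n^2)$ further
operations per projection.
\end{theorem}

Theorem~1 of~\cite{DDDK} has $\log\log n+\log(1/\delta)$ in place of
$\log(2/\delta)$, and likewise a constant that is singly exponential in $M$. It
follows from Theorem~\ref{thm:main}, because $\log2\le8\log\log n$ whenever
$\log\log n$ is positive, that is, for $n\ge3$. The more precise version of
their result, \cite[Theorem~4]{DDDK}, is recovered as
Corollary~\ref{cor:local}.

\subsection{Consequences}

The applications that \cite{DDDK} derives from its main theorem carry over
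unchanged. These cover finite families, linear and sparse combinations,
manifolds, and several independent or dependent samples. For example, $\ell$
independent samples from $\Pr_{J^*}$ form one sample from the model with matrix
$\mathrm{diag}(J^*,\dots,J^*)$. This embedding preserves widths and spectral
norms and multiplies Frobenius norms by $\sqrt\ell$. So Theorem~\ref{thm:main}
gives, with probability at least $1-\delta$,
\[
\|\hat J-J^*\|_F\le
C(M)\sqrt{\frac{\log N(\J,1/(n\ell))+\log(2/\delta)}{\ell}}.
\]
The lower bounds of~\cite{DDDK} and its one-parameter bound in terms of the
partition function are separate results, which we do not revisit.

\section{Overview of Techniques}

Fix $J\in\J$, put $A=J-J^*$, and let $r=x-\tanh(J^*x)$ be the vector of
residuals. By Taylor's theorem, $\varphi(J)-\varphi(J^*)$ is at least a constant
times $\|Ax\|_2^2$, minus the first-order term $(Ax)^\top r$. We have to show
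that the first-order term is small compared to $\|Ax\|_2^2+\|A\|_F^2$, and that
$\|Ax\|_2^2$ is not much smaller than $\|A\|_F^2$.

\paragraph{From exponential moments to means.}
The quantity $\log\E e^F$ is at most the mean of $F$ under the measure
reweighted by $e^F$. Take $F=b^\top r$ for a fixed vector $b$. Reweighting moves
the local field at spin $i$ by at most $|b_i|+\sum_j|J^*_{ij}||b_j|$. The new
mean of $F$ is therefore $O(\|b\|_2^2)$, and $r$ is sub-Gaussian.

\paragraph{From fixed to random coefficients.}
In $(Ax)^\top r$ the coefficients depend on $x$. We split the spins into two
groups by fair coin flips, and keep the rows of $A$ from one group and the
columns from the other. Given the second group, the coefficients are fixed. The
first group may still be at low temperature, which does no harm. Averaging over
the split restores $(Ax)^\top r$.

\paragraph{From concentration of $r$ to anti-concentration of $x$.}
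The variables $a^\top x$ and $a^\top r$ have covariance $\Omega(\|a\|_2^2)$,
and the second has variance $O(\|a\|_2^2)$. Hence the first has variance
$\Omega(\|a\|_2^2)$, and $\E\|Ax\|_2^2=\Omega(\|A\|_F^2)$ in \emph{every} model
of bounded width. Reweighting by $e^{-t\|Ax\|_2^2}$ produces another Ising model
of bounded width, so this bound on the mean already yields an exponential bound
on the lower tail.

\section{Comparison to Prior Work}

\paragraph{Estimation from one sample.}
Chatterjee~\cite{Cha07a} analyzed the MPLE for the multiples of one known
matrix. His results were refined in~\cite{BM} and extended to external fields
in~\cite{GM,DDP}. General families were first treated in~\cite{DDDK}, the work
closest to ours. We keep its outline: expand $\varphi$ around $J^*$, compare the
first derivative with $\|Ax\|_2^2$, and pass to a net. Conditioning on a random
set of spins also appears there, for the different purpose of weakening the
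interactions. Later papers build on that analysis to treat regression with
dependent labels~\cite{DDDGK} and learning in total variation~\cite{DKY}. We
know of no earlier proof of the theorem that avoids the reduction to high
temperature.

\paragraph{Origins of the tools.}
Concentration of the residuals at all temperatures goes back to Chatterjee's
method of exchangeable pairs~\cite{Cha07b}; see \cite[Lemma~1]{MMY} for equal
weights and~\cite{DM} for general weights. Thus Lemma~\ref{lem:residual} is
known up to constants. We prove it by comparing the one-site conditional laws of
a measure and of its tilt, a device familiar from covariance estimates for Gibbs
measures~\cite{Fol}. Inequality~\eqref{eq:tilt} is the classical
Gibbs--Bogoliubov inequality. Decoupling by a random partition is standard for
quadratic forms in independent variables, as in Rudelson and Vershynin's proof
of the Hanson--Wright inequality~\cite{RV}. Lemma~\ref{lem:variance} is, up to
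constants, the zero-field case of \cite[Lemma~6]{DDDK}, and a related bound for
bounded degree is \cite[Lemma~7]{VMLC}; our proof of it is the Cram\'er--Rao
argument. What we add are Lemmas~\ref{lem:score} and~\ref{lem:curvature} with
their direct proofs, which take the place of the high-temperature theory of
\cite{GSS,AKPS} used in~\cite{DDDK}.

\section{Notation and Two Elementary Facts}\label{sec:notation}

We write $x_{-i}$ and $x_{-I}$ for the coordinates of $x$ outside $\{i\}$ and
outside $I\subseteq[n]$, and we apply $\tanh$ to vectors coordinatewise. A
symmetric matrix $A$ satisfies $\|A\|_2\le\|A\|_\infty$,
$\|A\|_F\le\sqrt n\,\|A\|_2$ and $\|A^2\|_\infty\le\|A\|_\infty^2$.

\paragraph{Tilting.}
Let $\mu$ be a distribution on a finite set and $F$ a real function on that set.
The \emph{tilt of $\mu$ by $F$} is the distribution
$\nu(x)=\mu(x)e^{F(x)}/\E_\mu e^F$. By Jensen's inequality,
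$1/\E_\mu e^F=\E_\nu e^{-F}\ge e^{-\E_\nu F}$. That is,
\begin{equation}\label{eq:tilt}
\log\E_\mu e^F\le\E_\nu F.
\end{equation}

\paragraph{Conditional means.}
Let $D_iH(x)=\frac12\bigl(H(x_{i+})-H(x_{i-})\bigr)$, where $x_{i\pm}$ is $x$
with its $i$th coordinate set to $\pm1$. Suppose that $\nu(x)\propto e^{H(x)}$
on the cube, or on a subcube in which coordinate $i$ is free. Given $x_{-i}$,
the odds of $x_i=1$ are $e^{2D_iH(x)}$, so
\begin{equation}\label{eq:mean}
\E_\nu[x_i\mid x_{-i}]=\tanh\bigl(D_iH(x)\bigr).
\end{equation}
For $H(x)=x^\top Jx/2$ with $J$ an interaction matrix, $D_iH(x)=J_ix$, which
does not depend on $x_i$. Whenever $x\sim\Pr_J$, we write
\[
r=x-\tanh(Jx)
\]
for the residuals with respect to that same matrix. By~\eqref{eq:mean},
$\E[r_i\mid x_{-i}]=0$.

\paragraph{Constants.}
We set
\[
\gamma=\sech^2M,\qquad
\kappa=\frac{\sech^4(M+1)}{2(M+2)},\qquad
c=\frac{\gamma\kappa}{8},\qquad
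\lambda=\frac{c}{4(1+M)},
\]
and $C(M)=(c\lambda)^{-1/2}=32\,(M+2)\sqrt{1+M}\,\cosh^2(M)\cosh^4(M+1)$. Since
$\gamma\le1$ and $\kappa\le1/(2(1+M))$, we have
\begin{equation}\label{eq:const}
c\le\frac\gamma4,\qquad 4Mc\le1,\qquad \lambda\le\frac1{64(1+M)^2}.
\end{equation}

\section{Analysis of the Pseudo-Likelihood}\label{sec:proof}

We prove that $\varphi$ grows quadratically away from $J^*$, uniformly over $\J$.

\begin{theorem}\label{thm:general}
In the setting of Theorem~\ref{thm:main}, fix $\epsilon>0$ and
$\delta\in(0,1)$. With probability at least $1-\delta$, all $J\in\J$ satisfy
\[
\varphi(J)-\varphi(J^*)\ \ge\ c\,\|J-J^*\|_F^2
-\frac1\lambda\log\frac{N(\J,\epsilon)}{\delta}-3n\epsilon .
\]
\end{theorem}

\begin{corollary}\label{cor:local}
Suppose that $R>0$ satisfies
$R\ge\sqrt3\,C(M)\sqrt{\log N(\J,cR^2/(9n))+\log(1/\delta)}$. With probability
at least $1-\delta$, every $J\in\J$ with $\|J-J^*\|_F\ge R$ has
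$\varphi(J)\ge\varphi(J^*)+cR^2/3$. In particular, every minimizer of $\varphi$
over $\J$ is then within distance $R$ of $J^*$.
\end{corollary}

\subsection{Plan of the proof}

The theorem follows by a union bound from an inequality for a single candidate.
In the next three lemmas, $x\sim\Pr_{J^*}$ and $\|J^*\|_\infty\le M$.

\begin{lemma}[One candidate]\label{lem:one}
For every interaction matrix $J$ of width at most $M$,
\[
\E\,e^{\lambda G(J)}\le1,\qquad\text{where}\quad
G(J)=c\,\|J-J^*\|_F^2-\varphi(J)+\varphi(J^*).
\]
\end{lemma}

This in turn combines one estimate for each term of the Taylor expansion.

\begin{lemma}[First derivative]\label{lem:score}
For every $A\in\R^{n\times n}$ with zero diagonal,
\[
\E\exp\Bigl((Ax)^\top r-2(1+M)\bigl(\|Ax\|_2^2+\|A\|_F^2\bigr)\Bigr)\le1 .
\]
\end{lemma}

\begin{lemma}[Curvature]\label{lem:curvature}
For every symmetric $A$ with $\|A\|_\infty\le2M$ and every
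$0\le t\le1/(8M^2)$,
\[
\E\exp\bigl(-t\|Ax\|_2^2\bigr)\le\exp\bigl(-t\kappa\|A\|_F^2\bigr).
\]
\end{lemma}

We prove Lemma~\ref{lem:score} in Section~\ref{sec:score} and
Lemma~\ref{lem:curvature} in Section~\ref{sec:curv}. Section~\ref{sec:finish}
puts them together.

\subsection{Bounding the First Derivative}\label{sec:score}

We begin with fixed coefficients.

\begin{lemma}\label{lem:residual}
Let $x\sim\Pr_J$ with $\|J\|_\infty\le L$, and let $b\in\R^n$ vanish outside a
set $I\subseteq[n]$. For every value of $x_{-I}$,
\[
\E\bigl[\exp(b^\top r)\bigm| x_{-I}\bigr]\le\exp\bigl((1+L)\|b\|_2^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the conditional law of $x$ given $x_{-I}$, and let $\nu$ be its
tilt by $F(x)=b^\top r=\sum_jb_j(x_j-\tanh(J_jx))$. Since $\tanh$ is
$1$-Lipschitz, $|D_iF|\le|b_i|+\sum_j|J_{ij}||b_j|$ everywhere. For $i\in I$,
apply~\eqref{eq:mean} with $H(x)=x^\top Jx/2+F(x)$ and use the Lipschitz bound
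again:
\[
|\E_\nu r_i|
=\Bigl|\E_\nu\bigl[\tanh\bigl(J_ix+D_iF(x)\bigr)-\tanh(J_ix)\bigr]\Bigr|
\le|b_i|+\sum_j|J_{ij}||b_j| .
\]
By~\eqref{eq:tilt},
\[
\log\E_\mu e^F\le\sum_{i\in I}b_i\,\E_\nu r_i
\le\|b\|_2^2+\sum_{i,j}|J_{ij}||b_i||b_j|\le(1+L)\|b\|_2^2 ,
\]
where the last step uses $|b_i||b_j|\le(b_i^2+b_j^2)/2$ and the symmetry of $J$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
Let $\sigma$ be uniform on $\{\pm1\}^n$ and independent of $x$, and define
\[
b_i=(1+\sigma_i)\sum_{j}A_{ij}(1-\sigma_j)x_j,\qquad
W=b^\top r-(1+M)\|b\|_2^2 .
\]
First fix $\sigma$ and let $I=\{i:\sigma_i=1\}$. The vector $b$ vanishes outside
$I$ and depends only on $x_{-I}$. Lemma~\ref{lem:residual} gives
$\E_x[e^W\mid x_{-I}]\le1$, and so $\E_xe^W\le1$.

Now fix $x$ instead. Since $A_{ii}=0$, the two factors of $b_i$ are independent.
The first has mean $1$ and second moment $2$. The second has mean $A_ix$ and
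variance $\|A_i\|_2^2$. Hence $\E_\sigma b_i=A_ix$ and
$\E_\sigma b_i^2=2\bigl((A_ix)^2+\|A_i\|_2^2\bigr)$, so that
\[
\E_\sigma W=(Ax)^\top r-2(1+M)\bigl(\|Ax\|_2^2+\|A\|_F^2\bigr).
\]
By Jensen's inequality, $\E_x\exp(\E_\sigma W)\le\E_\sigma\E_xe^W\le1$.
\end{proof}

\subsection{Bounding the Curvature}\label{sec:curv}

Lemma~\ref{lem:residual} also bounds second moments of $x$ from below.

\begin{lemma}\label{lem:variance}
Let $x\sim\Pr_J$ with $\|J\|_\infty\le L$. For every $a\in\R^n$,
\[
\E(a^\top x)^2\ge\frac{\sech^4L}{2(1+L)}\,\|a\|_2^2 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:residual} with $I=[n]$ and $b=\pm sa$ gives
\[
1+\tfrac{s^2}{2}\,\E(a^\top r)^2\le\E\cosh(s\,a^\top r)
\le\exp\bigl(s^2(1+L)\|a\|_2^2\bigr).
\]
Letting $s\to0$, we get $\E(a^\top r)^2\le2(1+L)\|a\|_2^2$. Conditioning on
$x_{-i}$ shows that $\E[x_jr_i]=0$ for $j\ne i$, and that
$\E[x_ir_i]=\E[1-\tanh^2(J_ix)]\ge\sech^2L$. Therefore
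$\E[(a^\top x)(a^\top r)]\ge\sech^2(L)\|a\|_2^2$, and by Cauchy--Schwarz,
\[
\sech^4(L)\,\|a\|_2^4\le\E(a^\top x)^2\cdot\E(a^\top r)^2
\le\E(a^\top x)^2\cdot2(1+L)\|a\|_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:curvature}]
Let $B$ be $A^2$ with its diagonal replaced by zeros. On the cube,
$\|Ax\|_2^2$ and $x^\top Bx$ differ by a constant. The tilt $\nu$ of $\Pr_{J^*}$
by $-t\|Ax\|_2^2$ is therefore the Ising model with interaction matrix
$J^*-2tB$. Its width is at most $M+2t\|A\|_\infty^2\le M+1$.
By~\eqref{eq:tilt}, and Lemma~\ref{lem:variance} applied to $\nu$ with $L=M+1$,
\[
\log\E\exp\bigl(-t\|Ax\|_2^2\bigr)\le-t\sum_i\E_\nu(A_ix)^2
\le-t\kappa\sum_i\|A_i\|_2^2=-t\kappa\|A\|_F^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:one} and of the Theorems}\label{sec:finish}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Let $A=J-J^*$. It is symmetric, has zero diagonal, and satisfies
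$\|A\|_\infty\le2M$. The function $u\mapsto\log(2\cosh u)-x_iu$ has derivative
$-r_i$ at $u=J^*_ix$. Its second derivative $\sech^2u$ is at least $\gamma$ on
$[-M,M]$, an interval that contains both $J_ix$ and $J_i^*x$. Applying Taylor's
theorem to each term of~\eqref{eq:phi} gives
\[
\varphi(J)-\varphi(J^*)\ge-(Ax)^\top r+\frac\gamma2\|Ax\|_2^2 .
\]
Since $c\le\gamma/4$, it follows that $G(J)\le U+V$, where
\[
U=(Ax)^\top r-c\bigl(\|Ax\|_2^2+\|A\|_F^2\bigr),\qquad
V=2c\|A\|_F^2-\frac\gamma4\|Ax\|_2^2 .
\]
Lemma~\ref{lem:score} for the matrix $2\lambda A$ says that
$\E e^{2\lambda U}\le1$, because $2(1+M)(2\lambda)^2=2\lambda c$.
Lemma~\ref{lem:curvature} with $t=\lambda\gamma/2$, which is admissible
by~\eqref{eq:const}, says that $\E e^{2\lambda V}\le1$, because
$t\kappa=4\lambda c$. By Cauchy--Schwarz,
$\E e^{\lambda G(J)}\le\E[e^{\lambda U}e^{\lambda V}]\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
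Let $\mathcal N\subseteq\J$ be an $\epsilon$-cover of size $N=N(\J,\epsilon)$.
By Lemma~\ref{lem:one}, Markov's inequality and a union bound, with probability
at least $1-\delta$ we have $G(J')\le\lambda^{-1}\log(N/\delta)$ for all
$J'\in\mathcal N$. Given $J\in\J$, choose $J'\in\mathcal N$ with
$\|J-J'\|_2\le\epsilon$. The $i$th term of~\eqref{eq:phi} is $2$-Lipschitz in
$J_ix$, so
\[
|\varphi(J)-\varphi(J')|\le2\|(J-J')x\|_1\le2\sqrt n\,\|(J-J')x\|_2
\le2n\epsilon .
\]
Moreover,
\[
\bigl|\,\|J-J^*\|_F^2-\|J'-J^*\|_F^2\,\bigr|
\le\|J-J'\|_F\,\|J+J'-2J^*\|_F\le\sqrt n\,\epsilon\cdot4M\sqrt n .
\]
As $4Mc\le1$, we conclude that
$G(J)\le G(J')+3n\epsilon\le\lambda^{-1}\log(N/\delta)+3n\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Take $\epsilon=cR^2/(9n)$ in Theorem~\ref{thm:general}. Since
$1/\lambda=c\,C(M)^2$, each of the two subtracted terms is at most $cR^2/3$.
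\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\epsilon=1/n$ in Theorem~\ref{thm:general}. Since
$\varphi(\hat J)\le\varphi(J^*)+1$, and $4\lambda\le\log2$ by~\eqref{eq:const},
\[
c\,\|\hat J-J^*\|_F^2\le\frac1\lambda\log\frac{N(\J,1/n)}{\delta}+4
\le\frac1\lambda\log\frac{2N(\J,1/n)}{\delta}.
\]
This is the claimed bound. The algorithm is given in Appendix~\ref{sec:alg}.
\end{proof}

\appendix
\section{Computing the Estimator}\label{sec:alg}

We use projected gradient descent with its textbook analysis
\cite[Section~3.1]{Bub}. Let $\J$ be closed and convex, and let $\Pi$ be the
projection onto $\J$ in Frobenius norm. The gradient
$\nabla\varphi(J)=(\tanh(Jx)-x)x^\top$ takes $O(n^2)$ operations to compute and
has Frobenius norm at most $2n$. The Frobenius diameter of $\J$ is at most
$2M\sqrt n$. Put $\eta=1/(4n^2)$ and $T=\lceil16M^2n^3\rceil$, and let
\[
J^{(1)}=\Pi(0),\qquad
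J^{(s+1)}=\Pi\bigl(J^{(s)}-\eta\nabla\varphi(J^{(s)})\bigr),\qquad
\hat J=\frac1T\sum_{s=1}^TJ^{(s)}\in\J .
\]
Fix $J\in\J$. Projection does not increase the distance to $J$, and $\varphi$ is
convex, so
\[
\|J^{(s+1)}-J\|_F^2\le\|J^{(s)}-J\|_F^2
-2\eta\bigl(\varphi(J^{(s)})-\varphi(J)\bigr)+4n^2\eta^2 .
\]
Summing over $s\le T$ and using convexity once more,
\[
\varphi(\hat J)-\varphi(J)\le\frac{4M^2n}{2\eta T}+2n^2\eta\le1 .
\]
Hence $\varphi(\hat J)\le\inf_\J\varphi+1$, as Theorem~\ref{thm:main} requires.

\end{document}
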